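\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZM}{\mathbb{Z}M}
\newcommand{\ZG}{\mathbb{Z}G}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title[Inverse monoids of type $\mathrm{FP}_n$]{Inverse monoids of type \boldmath{$\mathrm{FP}_n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse monoid, free inverse monoid, homological finiteness property, Sch\"utzenberger graph, ends of groups.}

\begin{document}

\begin{abstract}
We prove that an inverse monoid with no minimal ideal, whose maximal group image has finite virtual cohomological dimension $d$, is not of type $\FP_{d+1}$, and that this is sharp for every $d$. The theorem of Gray and Steinberg that free inverse monoids are not of type $\FP_2$ is an instance of the case $d=1$. We also give a necessary and sufficient geometric condition for an arbitrary inverse monoid to be of type $\FP_n$. For $n\geq 2$ it yields an explicit classification when the maximal group image has more than one end.
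\end{abstract}

\maketitle

Free groups of finite rank are of type $\FP_\infty$, but the free inverse monoids lying over them behave much worse. Schein~\cite{Schein} showed that in positive rank they have no finite monoid presentation, and Gray and Steinberg~\cite{GS} that they are not even of type $\FP_2$.

We shall see that this is the one-dimensional case of an obstruction present in every dimension. Throughout, $M$ is an inverse monoid, $E$ is its semilattice of idempotents, $\sigma\colon M\to G$ is its maximal group image, and $n\geq 1$. We do not assume that $M$ is finitely generated or $E$-unitary.

\begin{Thm}\label{t:ideal}
Suppose that $M$ has no minimal ideal. If $M$ is of type $\FP_n$, then $H^i(G,\ZG)=0$ for all $i<n$. In particular, if $G$ has finite virtual cohomological dimension $d$, then $M$ is not of type $\FP_{d+1}$.
\end{Thm}

Here a module is of type $\FP_n$ if it has a projective resolution that is finitely generated up to degree $n$, and a monoid is of type left- or right-$\FP_n$ if its trivial left or right module $\Z$ is of type $\FP_n$. For inverse monoids, inversion interchanges the two notions, so we omit the side. Our reference for inverse monoids is~\cite{Lawson}. The \emph{bicyclic monoid} is $B=\langle t,s\mid ts=1\rangle$. If $M$ contains no copy of it, for instance if the $\mathscr R$-classes of $M$ are finite, then Theorem~\ref{t:ideal} leads to a classification.

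\begin{Cor}\label{c:nobicyclic}
Suppose that $M$ has no bicyclic subsemigroup and that $G$ has finite virtual cohomological dimension $d$. The following are equivalent.
\begin{enumerate}
\item $M$ is of type $\FP_{d+1}$.
\item $M$ is of type $\FP_\infty$.
\item $M$ has a least idempotent and $G$ is of type $\FP_\infty$.
\end{enumerate}
\end{Cor}

A free inverse monoid of positive rank has finite $\mathscr R$-classes, no least idempotent, and $d=1$, so we recover the theorem of~\cite{GS}. The bound $d+1$ cannot be lowered, and finite dimensionality cannot be dispensed with.

\begin{Thm}\label{t:sharp}
For each $d\geq 1$ there is an inverse monoid with finite $\mathscr R$-classes, no minimal ideal and maximal group image $\Z^d$ which is of type $\FP_d$ but not $\FP_{d+1}$. There is also an inverse monoid of type $\FP_\infty$ with no minimal ideal and no bicyclic subsemigroup.
\end{Thm}

Over free groups, and indeed over all groups with more than one end, we obtain a complete answer with no hypothesis on $M$.

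\begin{Thm}\label{t:ends}
Suppose that $G$ is finitely generated and has more than one end, and let $n\geq 2$. Then $M$ is of type $\FP_n$ if and only if one of the following holds.
\begin{enumerate}
\item $M$ has a least idempotent and $G$ is of type $\FP_n$.
\item $G$ has two ends and $M$ has a bicyclic subsemigroup $B'$ such that every idempotent of $M$ lies above an idempotent of $B'$.
\end{enumerate}
\end{Thm}

This is deduced from Theorem~\ref{t:criterion} below, which characterises type $\FP_n$ for all inverse monoids and all $n$. Another consequence of that characterisation is that $\FP_2$ passes from an inverse monoid to every quotient whose maximal group image is of type $\FP_2$.

The closest earlier work besides~\cite{GS} is that of Nyberg-Brodda~\cite{NB}, who gave an obstruction to $\FP_2$ for finitely generated monoids mapping to the free monogenic inverse monoid. He applied it to inverse monoids mapping onto that monoid and, answering a question of Cho and Ru\v skuc, to its finitely generated submonoids with infinitely many idempotents. Corollary~\ref{c:quotient} extends the first application to arbitrary quotients, and Proposition~\ref{p:submonoid} extends the second to arbitrary rank. Gray and Pride~\cite{GP} characterised $\FP_n$ for Clifford monoids and for inverse monoids with a least idempotent, and inverse monoids of type $\FP_1$ are described in~\cite{DGQZ}. The preprint~\cite{KP} asserts that every inverse monoid of type $\FP_\infty$ has a least idempotent. This fails for $B$ (see Lemma~\ref{l:bicyclic}) and for the last monoid of Theorem~\ref{t:sharp}, but holds under the hypotheses of Corollary~\ref{c:nobicyclic}.

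We begin by collecting the facts that we need. The criterion of Bieri and Eckmann~\cite[Theorem~1.3]{Bieri} says that a left module $L$ over a ring $\Lambda$ is of type $\FP_n$ if and only if, for every set $J$, the natural map $\Lambda^J\otimes_\Lambda L\to L^J$ is bijective and $\Tor_i^\Lambda(\Lambda^J,L)=0$ for $0<i<n$. In that case $\Tor_i^\Lambda(-,L)$ commutes with direct products for $i<n$. Also, by~\cite[Proposition~1.4]{Bieri}, $L$ is of type $\FP_n$ whenever there is an exact sequence
\begin{equation}\label{e:partial}
L_n\longrightarrow\cdots\longrightarrow L_0\longrightarrow L\longrightarrow 0
\end{equation}
with every $L_k$ of type $\FP_\infty$.

We say that a statement holds for \emph{small} $e$ if it holds for all idempotents $e$ below some fixed one. We have $\sigma(m)=\sigma(m')$ if and only if $em=em'$ for small $e$, if and only if $me=m'e$ for small $e$. Hence $\ZG=\varinjlim \ZM e$ as a left $\ZM$-module and $\ZG=\varinjlim e\ZM$ as a right $\ZM$-module, the maps being multiplication by idempotents. In particular $\ZG$ is flat on both sides, as observed in~\cite{KP}. Tensoring a resolution with $\ZG$ shows that $G$ is of type $\FP_n$ if $M$ is. The converse holds if $M$ has a least idempotent $e$, since $\ZG\cong\ZM e$ is then cyclic and projective (cf.~\cite{GP}). A free $\ZG$-resolution of $\Z$ is a flat $\ZM$-resolution, so for every right $\ZM$-module $V$ we have
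\begin{equation}\label{e:tor}
\Tor_i^{\ZM}(V,\Z)\cong H_i(G,V\otimes_{\ZM}\ZG).
\end{equation}

A \emph{filter} is a non-empty set $\xi\subseteq E$ such that $ef\in\xi$ if and only if $e,f\in\xi$. It is \emph{proper} if $\xi\neq E$. Let $R_\xi$ be the set of classes $[m]$ of elements $m$ with $mm^{-1}\in\xi$, where $[m]=[m']$ if $em=em'$ for some $e\in\xi$. Then $M$ acts on the right of $R_\xi$ by partial bijections: $[m]\cdot a$ is defined, and equals $[ma]$, when $maa^{-1}m^{-1}\in\xi$. Idempotents act as partial identities, and $\sigma$ induces a map $R_\xi\to G$. If $f\notin\xi$, then $[m]\cdot m^{-1}fm$ is undefined. Thus, when $\xi$ is proper and $p\in R_\xi$, the element $p\cdot e$ is undefined for small $e$.

Note that $R_E=G$. If $\xi=\{f:f\geq e\}$, then we identify $R_\xi$ with the $\mathscr R$-class $R_e$ of $e$, and $p\cdot a$ is defined exactly when $paa^{-1}=p$. So the $R_\xi$ are the Sch\"utzenberger graphs of $M$ together with their limits; they are the fibres of Paterson's universal groupoid~\cite{Paterson}.

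\begin{proof}[Proof of Theorem~\ref{t:ideal}]
Let $\T=\mathbb R/\Z$. For $e\in E$, make the group $V_e$ of all functions $R_e\to\T$ into a right $\ZM$-module by putting $(vm)(p)=v(p\cdot m^{-1})$, read as $0$ when $p\cdot m^{-1}$ is undefined. As there is no minimal ideal, there is $f\in E$ with $e\notin MfM$. No $p\in R_e$ satisfies $pf=p$, since otherwise $e=pfp^{-1}$. Hence $V_ef=0$ and so $V_e\otimes_{\ZM}\ZG=0$. Put $V=\prod_{e\in E}V_e$. By~\eqref{e:tor} and the Bieri--Eckmann criterion,
\[H_i(G,V\otimes_{\ZM}\ZG)\cong\prod_{e\in E}\Tor_i^{\ZM}(V_e,\Z)=0\qquad(i<n).\]

We claim that $\T^G$, with the action $(\varphi g)(h)=\varphi(hg^{-1})$, is a direct summand of $V\otimes_{\ZM}\ZG$. For $\varphi\in\T^G$, let $\iota(\varphi)\in V$ have components $\varphi\circ\sigma|_{R_e}$. Then $\iota(\varphi)m=\iota(\varphi\sigma(m))\,m^{-1}m$, so $\varphi\mapsto\iota(\varphi)\otimes 1$ is $\ZG$-linear. Next choose an ultrafilter $\mathcal U$ on the set $E$ containing all the sets $\{e:e\leq f\}$. Using the compactness of $\T$, define $\lambda\colon V\to\T^G$ by
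\[\lambda(v)(\sigma(m))=\lim_{e\to\mathcal U}v_e(em).\]
This is well defined because, for small $e$, we have $em\in R_e$, and $em=em'$ if $\sigma(m)=\sigma(m')$. It is $\ZM$-linear because, given $m,a\in M$, the element $(em)\cdot a^{-1}$ is defined for small $e$. So $\lambda$ factors through $V\otimes_{\ZM}\ZG$. As $\lambda\iota$ is the identity, the claim follows.

Thus $H_i(G,\T^G)=0$ for $i<n$. Now $\T^G\cong\Hom_\Z(\ZG,\T)$, so $\T^G\otimes_{\ZG}P\cong\Hom_\Z(\Hom_{\ZG}(P,\ZG),\T)$, naturally in the finitely generated projective module $P$. Since $G$ is of type $\FP_n$ and $\T$ is injective, we obtain $\Hom_\Z(H^i(G,\ZG),\T)=0$, and hence $H^i(G,\ZG)=0$, for $i<n$.

Finally, suppose that $G$ is of type $\FP_{d+1}$ and has a finite index subgroup $G_0$ of cohomological dimension $d$. Then $G_0$ is of type $\FP$, so $H^d(G,\ZG)\cong H^d(G_0,\Z G_0)\neq 0$ by Shapiro's lemma and~\cite[VIII.6.7]{BrownBook}. This gives the last assertion.
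\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nobicyclic}]
Only (1)$\Rightarrow$(3) remains to be proved. As just noted, $G$ has a finite index subgroup of type $\FP$, so it is of type $\FP_\infty$. By Theorem~\ref{t:ideal} there is a minimal ideal. Let $e$ be an idempotent in it and let $f\in E$. Write $e=aefb$ and put $t=eaef$. Then $tb=e$, so $tt^{-1}=e$, while $t^{-1}t\leq ef\leq e$. If $t^{-1}t<tt^{-1}$, then $t$ and $t^{-1}$ generate a bicyclic subsemigroup. Hence $ef=e$, and $e$ is the least idempotent.
\end{proof}

We turn to the general criterion. A \emph{scale} is a pair $\alpha=(F,e)$, where $e\in E$ and $F$ is a finite subset of $M$ with $1\in F=F^{-1}$. Scales form a directed set, with $(F,e)\leq(F',e')$ if $F\subseteq F'$ and $e'\leq e$. Let $\Delta_\alpha(\xi)$ be the simplicial complex on $R_\xi$ in which a finite set is a simplex if any two of its members $p,q$ satisfy $q=p\cdot a$ for some $a\in F$. Call a vertex $p$ \emph{interior} if $p\cdot e$ is defined, and let $\partial_\alpha(\xi)$ be the full subcomplex on the remaining vertices. Both complexes increase with $\alpha$. Put
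\[\mathcal H_i^\alpha=\bigoplus_{\xi\text{ proper}}H_i(\Delta_\alpha(\xi),\partial_\alpha(\xi)).\]
A directed system $(W^\alpha)$ of abelian groups is \emph{essentially trivial} if for each $\alpha$ there is $\beta\geq\alpha$ such that $W^\alpha\to W^\beta$ is zero. We then say that $\beta$ \emph{kills} $W^\alpha$.

\begin{Thm}\label{t:criterion}
The inverse monoid $M$ is of type $\FP_n$ if and only if $G$ is of type $\FP_n$ and the system $(\mathcal H_i^\alpha)_\alpha$ is essentially trivial for $0\leq i<n$.
\end{Thm}

The model for this statement, and for the last step of its proof, is Brown's criterion for groups~\cite{Brown87}. The main task is to assemble the relative chain complexes, one for each filter, into a single complex of finitely generated projective $\ZM$-modules. To this end we view modules as sheaves on the space of filters, as in~\cite{Steinberg}.

Let $\Z_\xi$ be the $\Z E$-module $\Z$ on which the elements of $\xi$ act as $1$ and the other idempotents as $0$. The \emph{stalk} of a left $\ZM$-module $V$ at $\xi$ is $V_\xi=\Z_\xi\otimes_{\Z E}V$.

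\begin{Lemma}\label{l:stalks}
Taking the stalk at $\xi$ is exact and commutes with direct limits. An element of $V$ whose image in every stalk is zero is itself zero.
\end{Lemma}
\begin{proof}
We have $\Z_\xi=\varinjlim u\Z E$, where $u$ runs over the idempotents $e(1-f_1)\cdots(1-f_r)$ with $e\in\xi$ and $f_j\in E\setminus\xi$. So $\Z_\xi$ is flat and $V_\xi=\varinjlim uV$. Given $v\neq 0$, take a maximal ideal $\mathfrak m$ of $\Z E$ containing its annihilator. Then $\xi=E\setminus\mathfrak m$ is a filter, and none of the corresponding idempotents $u$ lies in $\mathfrak m$. Hence $v$ has non-zero image in $V_\xi$.
\end{proof}

Call a scale $(F,e)$ \emph{admissible} if $eab=ec$ whenever $a,b,c\in F$ and $\sigma(ab)=\sigma(c)$. For fixed $F$ this holds for small $e$, so the admissible scales are cofinal. We use ordered simplicial chains, in which vertices may be repeated.

\begin{Prop}\label{p:complex}
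There is a directed system of augmented complexes $C^\alpha\twoheadrightarrow\Z$, indexed by the admissible scales, such that each $C^\alpha_k$ is a finitely generated projective left $\ZM$-module and the stalk of $C^\alpha$ at $\xi$ is $C_*(\Delta_\alpha(\xi),\partial_\alpha(\xi))$, naturally in $\alpha$.
\end{Prop}
\begin{proof}
Let $\alpha=(F,e)$, and let $Y_k$ be the set of tuples $y=(m_0,\dots,m_k)$ with $m_j\in m_iF$ for all $i,j$. With the diagonal action and the usual boundary map, $\Z Y_*$ is a complex of left $\ZM$-modules. The entries of $y$ are $\mathscr R$-related, so $r(y)=m_im_i^{-1}$ is independent of $i$.

Send $y$ to $([m_0],\dots,[m_k])$ if $r(y)\in\xi$, and to $0$ otherwise. This induces a chain map $(\Z Y_*)_\xi\to C_*(\Delta_\alpha(\xi))$. It is surjective, because representatives of the vertices of a simplex form a tuple in $Y_k$ after left multiplication by a suitable element of $\xi$. It is injective, because $y=r(y)y$ vanishes in the stalk if $r(y)\notin\xi$, while tuples $y,y'$ with the same non-zero image satisfy $fy=fy'$ for some $f\in\xi$.

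Define $\pi_i\colon Y_k\to Y_k$ by $\pi_i(y)=m_iem_i^{-1}y$. Since idempotents commute, $\pi_i(my)=m\pi_i(y)$ for $m\in M$. On each stalk, $\pi_i$ fixes the simplices whose $i$th vertex is interior and sends the others to $0$. By Lemma~\ref{l:stalks}, the $\pi_i$ are commuting idempotent endomorphisms of $\Z Y_k$, and the modules
\[N_k=(1-\pi_0)\cdots(1-\pi_k)\Z Y_k\]
form a subcomplex, which has stalks $C_*(\partial_\alpha(\xi))$ and increases with $\alpha$. Put $C^\alpha=\Z Y_*/N_*$. As $N_0=\ZM(1-e)$, the augmentation of $\ZM$ passes to $C^\alpha_0$.

The module $C_k^\alpha$ is isomorphic to the direct sum of the images of the orthogonal idempotents $\pi_i\prod_{j<i}(1-\pi_j)$, and the $i$th of these images is a summand of $\pi_i\Z Y_k$. By symmetry it now suffices to show that $\pi_0\Z Y_k$ is finitely generated and projective. It has as a $\Z$-basis the tuples with $m_0\in Me$. Choose a lift $\hat g\in F$ of each $g\in\sigma(F)$. By admissibility these tuples are precisely the
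\[(m,m\hat g_1,\dots,m\hat g_k),\]
each occurring once, where $m\in Me$ and $(g_0=1,g_1,\dots,g_k)$ is one of the finitely many tuples with all $g_i^{-1}g_j\in\sigma(F)$. Thus $\pi_0\Z Y_k$ is a finite direct sum of copies of $\ZM e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Write $\widetilde H_i(C^\alpha)$ for the homology of the augmented complex. The trivial module has stalk $\Z$ at $E$ and stalk $0$ at each proper filter. So the stalk of $\widetilde H_i(C^\alpha)$ is $\widetilde H_i(\Delta_\alpha(E))$ at $E$, and $H_i(\Delta_\alpha(\xi),\partial_\alpha(\xi))$ at a proper filter $\xi$.

All these stalks vanish in the direct limit. Indeed, the union of the $\Delta_\alpha(E)$ is the full simplex on $G$, and for proper $\xi$ every vertex eventually ceases to be interior. By Lemma~\ref{l:stalks}, $\varinjlim C^\alpha$ is therefore a flat resolution of $\Z$.

For any set $J$ we have $(\ZM)^J\otimes_{\ZM}C^\alpha=(C^\alpha)^J$, since the terms of $C^\alpha$ are finitely generated and projective. Hence $\varinjlim\bigl(\widetilde H_i(C^\alpha)^J\bigr)$ is $\Tor_i^{\ZM}((\ZM)^J,\Z)$ if $i>0$, and is the kernel of the surjection $(\ZM)^J\otimes_{\ZM}\Z\to\Z^J$ if $i=0$. By the Bieri--Eckmann criterion, $M$ is of type $\FP_n$ if and only if these limits vanish for all $J$ and all $i<n$. This happens if and only if the systems $(\widetilde H_i(C^\alpha))_\alpha$ with $i<n$ are essentially trivial; for the forward implication, take $J=\widetilde H_i(C^\alpha)$ and consider the identity function.

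By Lemma~\ref{l:stalks}, the last condition says that both $(\mathcal H_i^\alpha)_\alpha$ and $(\widetilde H_i(\Delta_\alpha(E)))_\alpha$ are essentially trivial for $i<n$. Now $\Delta_\alpha(E)$ depends only on $G$ and $\sigma(F)$. Applying what we have proved to the monoid $G$, which has no proper filters, shows that the second requirement is equivalent to $G$ being of type $\FP_n$.
\end{proof}

The criterion takes a simple form when $M$ is $E$-unitary and is generated by a finite set $X$ with $1\in X=X^{-1}$. Then $\sigma$ embeds each $R_\xi$ in $G$. Put
\[U_\xi=G\setminus\{\sigma(p):p\in R_\xi\text{ and }p\cdot x\text{ is defined for all }x\in X\}.\]
This is the set of ends of those edges of the Cayley graph of $G$ which are missing from $R_\xi$. For $U\subseteq G$, let $P_r(U)$ be the Rips complex, whose simplices are the subsets of $U$ of diameter at most $r$ in the word metric of $G$.

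\begin{Cor}\label{c:unitary}
Such a monoid $M$ is of type $\FP_n$ if and only if $G$ is of type $\FP_n$ and for every $r$ there is $r'\geq r$ such that $\widetilde H_i(P_r(U_\xi))\to\widetilde H_i(P_{r'}(U_\xi))$ is zero for all $i\leq n-2$ and all proper filters $\xi$.
\end{Cor}
\begin{proof}
We may assume that $G$ is of type $\FP_n$. Let $e_j=\prod_{w\in X^{j+1}}ww^{-1}$. The admissible scales $\alpha=(X^r,e_j)$ are cofinal. For these, $\sigma$ maps the interior vertices of $\Delta_\alpha(\xi)$ bijectively onto the complement of the $j$-neighbourhood $U_\xi^j$ of $U_\xi$. By admissibility, it identifies $C_*(\Delta_\alpha(\xi),\partial_\alpha(\xi))$ with $C_*(P_r(G),P_r(U_\xi^j))$.

The systems $\widetilde H_i(P_r(G))$ with $i<n$ are essentially trivial. By the exact sequence of a pair, the condition of Theorem~\ref{t:criterion} therefore says that $\bigoplus_\xi\widetilde H_i(P_r(U_\xi^j))$ is essentially trivial for $i\leq n-2$. We may replace $U_\xi^j$ by $U_\xi$ here, because a nearest point retraction induces a map $P_r(U_\xi^j)\to P_{r+2j}(U_\xi)$ which is contiguous to the inclusion in $P_{r+2j}(U_\xi^j)$.
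\end{proof}

For the free monogenic inverse monoid, the sets $U_\xi$ include the complements in $\Z$ of arbitrarily long finite intervals, and no single $r'$ makes all of these connected. This is the geometric reason for the failure of $\FP_2$.

\begin{Cor}\label{c:quotient}
If $M$ is of type $\FP_2$, then a quotient $M'$ of $M$ is of type $\FP_2$ if and only if its maximal group image is.
\end{Cor}
\begin{proof}
Let $\theta\colon M\to M'$ be the quotient map. We check the condition on $\mathcal H_0$ and $\mathcal H_1$ for $M'$. Every scale of $M'$ is the image $\theta\alpha$ of a scale $\alpha$ of $M$. Let $\beta$ kill $\mathcal H_0^\alpha$ and let $\gamma$ kill $\mathcal H_1^\beta$.

If $\eta$ is a proper filter of $M'$, then $\xi=E\cap\theta^{-1}(\eta)$ is a proper filter of $M$. The induced map $\theta\colon R_\xi\to R_\eta$ is onto, and $p\cdot a$ is defined if and only if $\theta(p)\cdot\theta(a)$ is. Hence edge paths lift, and a vertex is interior if and only if its image is.

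Every vertex of $\Delta_\beta(\xi)$ is joined by a path to $\partial_\beta(\xi)$, so $H_0(\Delta_{\theta\beta}(\eta),\partial_{\theta\beta}(\eta))=0$. It follows that $H_1(\Delta_{\theta\beta}(\eta),\partial_{\theta\beta}(\eta))$ is generated by paths with both ends in $\partial_{\theta\beta}(\eta)$. These lift to relative cycles of $(\Delta_\beta(\xi),\partial_\beta(\xi))$, and so are killed by $\theta\gamma$.
\end{proof}

We next prove Theorem~\ref{t:ends}. The sufficiency of its second condition rests on the following resolution.

\begin{Lemma}\label{l:bicyclic}
Let $t$ and $s=t^{-1}$ generate a bicyclic subsemigroup of $M$ with identity $f=ts$, and suppose that every idempotent of $M$ lies above some $s^kt^k$. Then $H=\langle\sigma(t)\rangle$ is infinite, and there is an exact sequence of left $\ZM$-modules
\[0\longrightarrow\ZM f\xrightarrow{\ v\mapsto v-vs\ }\ZM f\longrightarrow\Z[G/H]\longrightarrow 0.\]
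\end{Lemma}
\begin{proof}
If $\sigma(t^j)=1$ with $j>0$, then $s^kt^{k+j}=s^kt^k$ for some $k$, which is false in $B$. So $H$ is infinite. If $v=vs\neq 0$, then the image $K$ in $G$ of the support of $v$ is a finite non-empty set with $K\subseteq K\sigma(s)$, which is impossible. So the first map is injective.

Its cokernel is free abelian on the classes of the equivalence relation on $Mf$ generated by $m\sim ms$. We have $mt\sim mts=m$, and hence $m\sim ms^kt^k$. If $\sigma(m)=\sigma(m't^j)$ with $j\geq 0$, then $ms^kt^k=m't^js^kt^k$ for some $k$, so $m\sim m'$. The classes are therefore the fibres of the surjection $m\mapsto\sigma(m)H$.
\end{proof}

For the next three lemmas, assume that $M$ is of type $\FP_2$ and has no least idempotent. Let the scale $(F_0,e_0)$ kill $\mathcal H_0^{(\{1\},1)}$. Fix a finite set $X=X^{-1}$ containing $F_0\cup\{e_0\}$ such that $\sigma(X)$ generates $G$, and let $\langle X\rangle$ be the submonoid it generates. Then
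\begin{equation}\label{e:coinitial}
\text{every idempotent of $M$ lies above $ww^{-1}$ for some $w\in\langle X\rangle$.}
\end{equation}
Indeed, the idempotents with this property form a filter $\xi$, and $[1]\cdot we_0$ is defined in $R_\xi$ for all $w\in\langle X\rangle$. So at the scale $(F_0,e_0)$ the component of $[1]$ consists of interior vertices, and $\xi$ cannot be proper.

Let $\Gamma$ be the right Cayley graph of $G$ with respect to $\sigma(X)$. A \emph{cut} is a set $A\subseteq G$ such that $A$ and $G\setminus A$ are infinite and $A^+=A\sigma(X)\setminus A$ is finite. Then $Ag$ differs from $A$ by a finite set for each $g\in G$. Complements and left translates of cuts are cuts, and a cut exists precisely when $G$ has more than one end. Call a cut $A$ \emph{full} if for every finite $K\subseteq G$ there is a set $\Omega\subseteq M$ such that
\begin{enumerate}
\item[(a)] $pxx^{-1}=p$ for all $p\in\Omega$ and $x\in X$;
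\item[(b)] $K\cap A\subseteq\sigma(\Omega)$;
\item[(c)] $\Omega X\setminus\Omega$ is finite and is mapped by $\sigma$ into $A^+$.
\end{enumerate}
Replacing $\Omega$ by $m\Omega$ shows that left translates of full cuts are full.

\begin{Lemma}\label{l:full}
If $A$ is a cut, then $A$ or $G\setminus A$ is full.
\end{Lemma}
\begin{proof}
Let $\alpha=(X,\prod_{x\in X}xx^{-1})$ and let $\beta=(F,e)$ kill $\mathcal H_1^\alpha$. Only finitely many simplices of $\Delta_\beta(E)$ meet both $A$ and $G\setminus A$. Let $K$ be any finite set that is connected in $\Gamma$ and contains all these simplices. It suffices to find $\Omega$ satisfying (a)--(c) for $K$ and one of the two sides. For we may then exhaust $G$ by an increasing sequence of such sets $K$, and one side occurs infinitely often.

Choose a lift $\hat g\in M$ of each $g\in K$. Take $f\in E$ so small that $\widetilde K=\{f\hat g:g\in K\}$ consists of vertices of $R_f$ that are interior at scale $\beta$, and $(f\hat g)\cdot a=f\hat h$ whenever $g,h\in K$, $a\in F$ and $h=g\sigma(a)$. The filter $\xi$ generated by $f$ is proper. Define a $1$-cochain on $\Delta_\beta(\xi)$ by
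\[c(p,q)=\begin{cases}1_A(\sigma(q))-1_A(\sigma(p))&\text{if }p,q\in\widetilde K,\\ 0&\text{otherwise.}\end{cases}\]
If $c$ is non-zero on an edge of a simplex, then that simplex has a vertex in $\widetilde K$ and its image lies in $K$. So the whole simplex lies in $\widetilde K$, where $c$ is a coboundary. Thus $c$ is a cocycle, and it vanishes on $\partial_\beta(\xi)$.

By the choice of $\beta$, the cocycle $c$ vanishes on every relative $1$-cycle of $(\Delta_\alpha(\xi),\partial_\alpha(\xi))$. Summing along paths, we obtain a function $\varphi\colon R_f\to\Z$ which is zero on $\partial_\alpha(\xi)$ and satisfies $\varphi(q)-\varphi(p)=c(p,q)$ on the edges of $\Delta_\alpha(\xi)$. As $K$ is connected, there is a constant $\kappa$ with $\varphi(f\hat g)=1_A(g)+\kappa$ for all $g\in K$.

If $\kappa\neq-1$, take the side $A$ and $\Omega=\varphi^{-1}(\kappa+1)$. Otherwise take the side $G\setminus A$ and $\Omega=\varphi^{-1}(\kappa)$. In both cases $\Omega$ misses $\partial_\alpha(\xi)$, which gives (a), and (b) is clear. If $p\in\Omega$ and $px\notin\Omega$, then $c(p,px)\neq 0$. So $p,px\in\widetilde K$, with $\sigma(p)$ on the chosen side and $\sigma(px)$ on the other. This gives (c).
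\end{proof}

\begin{Lemma}\label{l:glue}
The group $G$ is not the union of two full cuts.
\end{Lemma}
\begin{proof}
Suppose that $G=A_1\cup A_2$ with $A_1,A_2$ full, and choose $\Omega_1,\Omega_2$ for $K=\{1\}\cup A_1^+\cup A_2^+$. Since $A_1^+\subseteq A_2$, each of the finitely many elements of $\Omega_1X\setminus\Omega_1$ has the same image in $G$ as an element of $\Omega_2$, and symmetrically. So for small $f$ the non-empty set $\Omega=f(\Omega_1\cup\Omega_2)$ satisfies $\Omega X\subseteq\Omega$, as well as (a). By induction on the length of $w$, we have $pww^{-1}=p$ for all $p\in\Omega$ and $w\in\langle X\rangle$. By~\eqref{e:coinitial}, $p^{-1}p$ is then a least idempotent, contrary to our assumption.
\end{proof}

The following is a form of the familiar fact that a group with more than one end can fix an end only if it is virtually cyclic.

\begin{Lemma}\label{l:cyclic}
If $A$ is a full cut containing $1$, then there is $g\in G$ such that $\langle g\rangle$ is infinite and of finite index, and $g^k\in A$ for all $k\geq 0$.
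\end{Lemma}
\begin{proof}
Put $C=G\setminus A$. Let $K$ be a finite connected set containing $1$ and the ends of all edges between $A$ and $C$. All but finitely many $g\in A$ satisfy $gK\cap K=\emptyset$. For such $g$, connectedness gives $gK\subseteq A$, and $K$ lies in either $gA$ or $gC$.

By Lemma~\ref{l:glue}, $C\cap gC$ is non-empty, so some edge leaves it. This edge starts in $K$ or $gK$, and $gK$ misses $C$. Hence $K\subseteq gC$. An edge leaving $C\cap gA$ would start in $K\cap gA$ or in $gK\cap C$, and both are empty. So $C\cap gA=\emptyset$. Since $1\notin gA$, we get $gA\subsetneq A$.

Thus the submonoid $S=\{h:hA\subseteq A\}$ is a cofinite subset of $A$. Fix one $g$ as above. It has infinite order and its non-negative powers lie in $A$. As $A$ is a cut, for each $h\in G$ we have
\begin{equation}\label{e:deep}
g^kh\in A\quad\text{for all large }k.
\end{equation}
So $\bigcup_{k\geq 0}g^{-k}A=G$, and for no $h$ do all the $hg^{-k}$ with $k\geq 0$ lie in $S$. Every element of $S$ therefore lies in a coset $h\langle g\rangle$ with $h\in S$ and $hg^{-1}\notin S$. There are only finitely many such $h$. Hence $A$ is covered by finitely many left cosets of $\langle g\rangle$, say $r$ of them. By~\eqref{e:deep}, every finite subset of $G$ has a left translate inside $A$, and so meets at most $r$ left cosets. Thus the index is at most $r$.
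\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ends}]
We have already seen that (1) is sufficient. If (2) holds, we apply Lemma~\ref{l:bicyclic}. The subgroup $H$ has finite index, and after replacing $t$ by a power we may assume that it is normal. Then $\Z$ has a resolution by finite direct sums of copies of $\Z[G/H]$, which is of type $\FP_\infty$ over $\ZM$. So $M$ is of type $\FP_\infty$ by~\eqref{e:partial}.

Conversely, let $M$ be of type $\FP_n$. Then so is $G$, and we may assume that $M$ has no least idempotent. By Lemma~\ref{l:full} there is a full cut $A$, and after translating we have $1\in A$. Take $g$ as in Lemma~\ref{l:cyclic}; in particular $G$ has two ends. Let $u$ be a word over $X$ with $\sigma(u)=g$. By~\eqref{e:deep}, for each word $w$ over $X$, the path in $\Gamma$ labelled $w$ from $g^k$ lies in $A$ for all large $k$. Choose $N$ such that this holds for $w=u$ and all $k\geq N$.

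Take $\Omega$ for $K=\{g^N\}$, and $p\in\Omega$ with $\sigma(p)=g^N$. By (c), every element of $\Omega X$ with image in $A$ lies in $\Omega$. Together with (a), this shows that $pu^ku^{-k}=p$ for all $k\geq 0$, and that $pu^kww^{-1}=pu^k$ for each $w$ and all large $k$. Put $f=p^{-1}p$ and $f_k=u^{-k}fu^k$. Then $f\leq u^ku^{-k}$, and by~\eqref{e:coinitial} each idempotent lies above $f_k$ for all large $k$.

Choose $k\geq 1$ with $f_k\leq f$ and put $t=fu^k$. Then $tt^{-1}=f\geq f_k=t^{-1}t$. Hence $tf=t$, so $t^j=fu^{jk}$ and $t^{-j}t^j=f_{jk}$ for $j\geq 1$. If $t^{-1}t=f$, then all these idempotents equal $f$, which would be a least idempotent. So $t$ and $t^{-1}$ generate a bicyclic subsemigroup as in (2).
\end{proof}

We now construct the examples for Theorem~\ref{t:sharp}. They are analogues of the groups of Stallings and Bieri~\cite{Stallings,Bieri}, with $B$ in place of a free group. The filtration by height imitates~\cite{BB}, and the use of Thompson's group imitates the treatment of wreath products in~\cite{BCK}.

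Let $I$ be a set with at least two elements, one of them called $0$. Let $P$ be the restricted direct power of $B$ indexed by $I$, with generators $t_i,s_i$. Let $\chi\colon P\to\Z$ be the homomorphism with $\chi(t_i)=1$ and $\chi(s_i)=-1$, and put $P_h=\chi^{-1}(h)$. Our monoid is
\[M_I=P_0=\Bigl\{\prod_i s_i^{a_i}t_i^{b_i}:\sum_i a_i=\sum_i b_i\Bigr\}.\]
It is an inverse submonoid containing all the idempotents of $P$, so its maximal group image is the group of finitely supported vectors in $\Z^I$ with sum zero.

Write $\ell(m)=\sum a_i=\sum b_i$ for $m\in M_I$. Then $\ell$ is unbounded and $\ell(mm')\geq\max\{\ell(m),\ell(m')\}$. Hence $M_I$ has no minimal ideal, and its $\mathscr R$-classes are finite when $I$ is finite. Moreover $\ell(mm^{-1})=\ell(m^{-1}m)$, while $\ell(e)>\ell(f)$ for idempotents $e<f$. So there is no bicyclic subsemigroup.

Let $L_k=\Z P\otimes\bigwedge^k\Z I$, with differential $\delta=\delta'-\delta''$, where
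\begin{align*}
\delta'(m\otimes i_1\wedge\dots\wedge i_k)&=\sum_j(-1)^{j-1}\,m\otimes i_1\wedge\dots\wedge\widehat{i_j}\wedge\dots\wedge i_k,\\
\delta''(m\otimes i_1\wedge\dots\wedge i_k)&=\sum_j(-1)^{j-1}\,ms_{i_j}\otimes i_1\wedge\dots\wedge\widehat{i_j}\wedge\dots\wedge i_k.
\end{align*}
For $0\leq N\leq\infty$, define a subcomplex $L^N$ of left $\Z M_I$-modules by
\[L^N_k=\bigoplus_{k-N\leq h\leq 0}\Z P_h\otimes{\textstyle\bigwedge^k}\Z I.\]

\begin{Prop}\label{p:koszul}
If $1\leq n<|I|$, then $L^n_n\to\dots\to L^n_0\to\Z\to 0$ is exact.
\end{Prop}
\begin{proof}
The complex $(L,\delta)$ is the direct limit, over finite $J\subseteq I$, of the tensor products of $|J|$ copies of the complex $\Z B\to\Z B$, $v\mapsto v-vs$. By Lemma~\ref{l:bicyclic} with $M=B$ and the K\"unneth formula, it is a resolution of $\Z$. Likewise $(L,\delta'')$ is built from the map $v\mapsto vs$, which is surjective because $ts=1$. So $H_k(L,\delta'')=0$ for $k<|I|$.

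Filter $L/L^\infty$ by the height $h$. The successive quotients are the complexes $(\Z P_h\otimes\bigwedge^*\Z I,\delta')$ with $h\geq 1$. These are exact, being direct sums of shifted augmented chain complexes of the simplex on $I$. So $L^\infty$ is also a resolution of $\Z$.

The quotient $L^{N+1}/L^N$ is $\Z P_{k-N-1}\otimes\bigwedge^k\Z I$ in degree $k\leq N+1$, with differential $-\delta''$. In these degrees it agrees with a direct summand of $(L,-\delta'')$. Hence $H_k(L^{N+1}/L^N)=0$ whenever $k\leq n\leq N$. It follows that $H_k(L^\infty/L^n)=0$ for $k\leq n$, and so $H_k(L^n)\cong H_k(L^\infty)$ for $k<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
For $j\geq 0$ put $e_j=s_0^jt_0^j$. Right multiplication by $t_0^j$ is an isomorphism $\Z P_{-j}\to\Z M_Ie_j$, whose inverse is right multiplication by $s_0^j$. Thus $\Z P_{-j}$ is cyclic and projective. If $|I|=d+1$, then Proposition~\ref{p:koszul} shows that $M_I$ is of type $\FP_d$. Its maximal group image is $\Z^d$, so it is not of type $\FP_{d+1}$ by Theorem~\ref{t:ideal}.

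Now let $I$ be the set of dyadic rationals in $[0,1)$, and let $Q$ be Thompson's group $F$, which is of type $\FP_\infty$~\cite{BG}. Its action on $I$ preserves the order and fixes $0$. For each $k$ there are at most two orbits of $k$-element subsets, and their stabilisers are finite direct powers of $Q$; see~\cite{CFP}. Hence $\bigwedge^k\Z I$ is a permutation module having a resolution by finitely generated free $\Z Q$-modules.

Let $M=M_I\rtimes Q$, where $Q$ permutes the coordinates. This is an inverse monoid. The function $(m,q)\mapsto\ell(m)$ shows, as before, that it has no minimal ideal and no bicyclic subsemigroup. With the diagonal action of $Q$, each $L^n$ is a complex of $\ZM$-modules. Since $Q$ fixes $0$, we have isomorphisms of $\ZM$-modules
\[\Z P_{-j}\otimes\Z Q\cong\Z M_Ie_j\otimes\Z Q\cong\ZM e_j.\]
Tensoring the resolution of $\bigwedge^k\Z I$ with $\Z P_{-j}$ therefore shows that each $L^n_k$ is of type $\FP_\infty$ over $\ZM$. By Proposition~\ref{p:koszul} and~\eqref{e:partial}, $M$ is of type $\FP_n$ for every $n$.
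\end{proof}

We end by returning to free inverse monoids. There the idea of Lemma~\ref{l:full} also applies to submonoids that are not closed under inversion.

\begin{Prop}\label{p:submonoid}
Let $M$ be a free inverse monoid of any rank, and let $S$ be a submonoid such that $\sigma(S)$ contains a non-trivial subgroup. Then $S$ is of neither type left-$\FP_2$ nor type right-$\FP_2$. This applies to every finitely generated submonoid with infinitely many idempotents.
\end{Prop}
\begin{proof}
Here $G$ is free, $\sigma^{-1}(1)=E$, and $\sigma$ identifies each $R_f$ with a finite subset of $G$, the vertex set of the Munn tree of $f$. Since $S^{-1}$ also satisfies the hypothesis, it suffices to derive a contradiction from the assumption that $S$ is of type right-$\FP_2$.

Take $u,v\in S$ with $\sigma(u)=\sigma(v)^{-1}=g\neq 1$. Removing an edge of the axis of $g$ from the Cayley tree of $G$ leaves a component, with vertex set $A$, such that $g^k\in A$ and $g^{-k}\notin A$ for large $k$. The map $D_0\colon S\to\ZG$ given by $D_0(m)=1_{A\sigma(m)}-1_A$ is a derivation, that is, $D_0(mm')=D_0(m)m'+D_0(m')$. Derivations correspond to homomorphisms from the augmentation ideal of $\Z S$, which by assumption is a finitely presented right module. As $\ZG=\varinjlim f\ZM$, the derivation $D_0$ lifts to some $f_0\ZM$. For $f\leq f_0$, multiply this lift on the left by $f$ and factor out the span of $fM\setminus R_f$, to obtain a derivation $D\colon S\to\Z R_f$.

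Choose $f$ so small that $\sigma D(u)=D_0(u)$, that $f\cdot u^{-j}$ is defined for the finitely many $j\geq 0$ with $g^{-j}$ in the support of $D_0(u)$, and that the corresponding statements hold for $v$. Let $\nu\colon\Z R_f\to\Z$ give the coefficient of $f$. Then for every $j\geq 0$, the integer $\nu(D(u)u^j)$ is the coefficient of $g^{-j}$ in $D_0(u)$, namely $1_A(g^{-j-1})-1_A(g^{-j})$. Summing over $j<k$, and doing the same for $v$, we find that
\[\nu D(u^k)=1_A(g^{-k})-1_A(1),\qquad \nu D(v^k)=1_A(g^k)-1_A(1).\]
For large $k$ these two numbers differ.

On the other hand, $g^{\pm k}\notin\sigma(R_f)$ for large $k$, so $\nu$ vanishes on $(\Z R_f)u^k$ and on $(\Z R_f)v^k$. Hence $\nu D$ is constant on $Su^k$ and on $Sv^k$. These two sets meet, since the idempotents $u^kv^k$ and $v^ku^k$ commute. This is a contradiction.

Finally, suppose that $S$ is finitely generated and has infinitely many idempotents. Its idempotent generators generate a finite semilattice. So some idempotent has the form $aub$, where $a,b\in S$ and $u$ is a generator with $\sigma(u)\neq 1$. Then $\sigma(ba)=\sigma(u)^{-1}$, and $\sigma(S)$ contains the subgroup generated by $\sigma(u)$.
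\end{proof}

\end{document}
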